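\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\EE{{\bf E}}
\def\eps{\varepsilon}
\def\poly{{\rm poly}}
\def\dist{{\rm dist}}
\def\Ent{{\rm Ent}}
\def\mm{\mathfrak m}
\begin{document}
\title{The polynomial degree of twist knots is almost linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from below the degree of an arbitrary polynomial parametrisation of a knot. For $(2,N)$ torus knots and generalised twist knots with $N$ crossings, the least degree turns out to be $N^{1-o(1)}$. The Kauffman polynomial first reduces the question to counting the intersections of paired arcs on a polynomial plane curve of degree $d$. We then replace the quadratic B\'ezout bound for this count by $d^{1+o(1)}$, using an entropy version of Nevanlinna's second main theorem.
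\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Shastri, each knot $K$ is the one-point compactification of the image of a polynomial embedding $(x,y,z):\RR\to\RR^3$. The \emph{polynomial degree} $\deg K$ is the least possible value of $\max(\deg x,\deg y,\deg z)$. The problem of finding it goes back to \cite{Sh,Va}.

Two-bridge knots are the basic test case. If $N$ is the crossing number, Koseleff and Pecker \cite{KP} constructed parametrisations of degree $(3,b,c)$ with $b+c=3N$. Brugall\'e, Koseleff and Pecker \cite{BKP2} proved that $b+c\ge 3N$ whenever $\deg x=3$. In \cite{BKP1} they found the lexicographic degree $(3,\lfloor\frac{3N-1}2\rfloor,\lfloor\frac{3N}2\rfloor+1)$ of the torus knots $C(m)$ and of the generalised twist knots $C(m,n)$.

These lower bounds say nothing once $\deg x$ is allowed to grow. The general bounds collected in \cite{DO} use the crossing, bridge and superbridge numbers. For two-bridge knots they only give the order $\sqrt N$, since a plane curve of degree $d$ may have about $d^2/2$ nodes. Our main result determines the exponent.

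\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $c_\eps>0$ with the following property. Let $K$ be $C(m)$ with $m\ge3$ odd, or $C(m,n)$ with $m,n\ge 2$ and $mn$ even. If $N$ is its crossing number, then
$$c_\eps N^{1-\eps}\le \deg K\le \lfloor 3N/2\rfloor+1 .$$
\end{theorem}

The upper bound is that of \cite{BKP1}. The lower bound comes from an inequality valid for all knots. Among the monomials $\alpha^iz^j$ with $j\le k$ of the Kauffman polynomial of $K$, let $\sigma_k(K)$ be the difference between the largest and the smallest $i$.

\begin{theorem}\label{thm:kauffman}
Every knot satisfies $\sigma_k(K)\le C_\eps(\deg K+k)^{1+\eps}$ for all $k\ge0$.
\end{theorem}

The proof has two parts. The first is a short reduction to plane curves. A \emph{ladder} of a curve $(x(t),y(t))$ is a pair of disjoint compact intervals on which $x'$ does not vanish. A \emph{rung} is a transverse double point with one parameter in each interval. Several ladders are \emph{disjoint} if all their intervals are. The second part is the following statement.

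\begin{theorem}\label{thm:plane}
If $x,y$ are real polynomials of degree at most $d$, then $\nu$ disjoint ladders have at most $C_\eps d^{\eps}(d+\nu)$ rungs in total.
\end{theorem}

For $\nu=1$ this bounds the simple zeros on a real interval of the zero-dimensional Abelian integral $y(t_1(\xi))-y(t_2(\xi))$, where $t_1,t_2$ are real roots of $x(t)=\xi$. For such integrals Gavrilov and Movasati \cite{GM} gave a linear lower bound and a quadratic upper bound.

Here is the idea. Above each $\xi\in\CC$ the values of $y$ form a hierarchy of clusters. Integrating the entropy of this hierarchy over all scales gives a function of $\xi$ which is almost subharmonic. For three values this is a form of the second main theorem, in the potential-theoretic version of Eremenko and Sodin \cite{ES}. Our error term is polynomial in the number of values, so we apply the inequality only to small clusters of a random sample, and we increase the density of the sample by induction. This use of sampling is modelled on \cite{CS,Sr}. We also borrow estimates on harmonic bundles from Simpson \cite{Si1,Si2}, a rebuilding scheme from Bentley and Saxe \cite{BS}, and Petrov's use of the argument principle \cite{Pe}.

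Section \ref{sec:knots} derives Theorems \ref{thm:main} and \ref{thm:kauffman} from Theorem \ref{thm:plane}. Section \ref{sec:entropy} contains the entropy inequality. In Section \ref{sec:sheets} we define a distance between the sheets of a curve and a weighted count $W$ of their intersections. We bound $W$ in Section \ref{sec:mass}, and we count the rungs in Section \ref{sec:rungs}.

\section{From knots to plane curves}\label{sec:knots}

\subsection{Ladders and the Kauffman polynomial}

Up to a power of $\alpha$, the Kauffman polynomial is the regular isotopy invariant $\langle D\rangle$ of \cite{Ka}. It satisfies $\langle D_+\rangle+\langle D_-\rangle=z(\langle D_0\rangle+\langle D_\infty\rangle)$. On a diagram of writhe $w$ of the $c$-component unlink, it equals $\alpha^w((\alpha+\alpha^{-1})z^{-1}-1)^{c-1}$.

\begin{proposition}\label{prop:ladders}
Let $d=\deg K$. Some polynomial plane curve of degree $d$ has a family of at most $3(d+k)$ disjoint ladders whose number $r$ of rungs satisfies $\sigma_k(K)\le C(d+r)$.
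\end{proposition}

\begin{proof}
A small perturbation in degree $d$ preserves the knot type \cite{DO}, so we may assume that the $xy$-projection is a generic diagram $D$. Close it by a distant arc. Apply the skein relation until all diagrams are descending. Each resulting term is obtained by smoothing a set $S$ of crossings, and has the form
$$\pm z^{|S|}\alpha^w((\alpha+\alpha^{-1})z^{-1}-1)^{c-1}.$$
The function $x$ has $O(d+|S|)$ extrema on the smoothed diagram. Whitney's formula \cite{Wh} expresses the writhe of a descending component through its rotation number and its winding number about the base point. Hence $|w|=O(d+|S|)$, and all exponents of $\alpha$ in the term are $O(d+|S|)$.

The term affects $\sigma_k$ only if $\kappa=|S|+1-c\le k$. In that case we distribute $S$ among $3(d+k)$ ladders. Fill the parameter circle with a disc. Attach a band for each crossing of $S$, twisted or not according to the smoothing. The resulting surface has $c$ boundary curves, which we call faces.

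At most $d$ faces contain $\infty$ or a critical point of $x$. Any other face has at least two band sides, since $x$ takes the same value at the two ends of a band. Let $c_2$ of these other faces have exactly two. Then $2|S|\ge 2c_2+3(c-c_2-d)$, whence $|S|-c_2\le3(d+\kappa)$.

These $c_2$ faces join the bands into chains. Along a chain, the ends of the bands are consecutive on two arcs free of critical points and of $\infty$. So no chain closes up, and there are $|S|-c_2$ chains. The two arcs of a chain are disjoint, as $x$ is monotone on each and has the same image. They form the required ladders.
\end{proof}

Theorem \ref{thm:kauffman} follows from this proposition and Theorem \ref{thm:plane}.

\subsection{The knots $C(m)$ and $C(m,n)$}

\begin{lemma}
The knots of Theorem \ref{thm:main} satisfy $\sigma_1(K)\ge N-2$.
\end{lemma}

\begin{proof}
Let $D_m$ have $m$ crossings in a given twist region. Up to mirror image,
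$$\langle D_m\rangle=z\langle D_{m-1}\rangle-\langle D_{m-2}\rangle+z\alpha^{1-m}\langle D_\infty\rangle .$$
For $D_m=C(m)$ we have $\langle D_\infty\rangle=1$, $\langle D_1\rangle=\alpha$ and $\langle D_0\rangle=(\alpha+\alpha^{-1})z^{-1}-1$. For $m\ge2$ the exponents of $\alpha$ therefore lie in $[1-m,1]$, and for $m\ge3$ the monomial $z\alpha^{1-m}$ occurs. The coefficient $c_m(z)$ of $\alpha$ has lowest term $\pm z^{-1}$ for $m$ even, and $\pm\frac{m+1}2$ for $m$ odd. This settles $C(m)$.

For $D_m=C(m,n)$ we have $\langle D_0\rangle=\alpha^n$. The diagrams $D_\infty$ and $D_1$ are the mirror images of $C(n)$ and $C(n+1)$ above. The lowest part in $\alpha$ is thus $z\,c_n(z)\alpha^{-m}$. By symmetry the highest part is $z\,c_m(z)\alpha^{n}$. Both contain a monomial of $z$-degree at most $1$.
\end{proof}

This gives Theorem \ref{thm:main}. The rest of the paper proves Theorem \ref{thm:plane}.

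\section{The entropy of a family of holomorphic functions}\label{sec:entropy}

Let $A$ be a finite set with positive integer weights of sum $k$. Write $|B|$ for the weight of $B\subset A$. For a partition $\Pi$ put $\Ent(\Pi)=\sum_{B\in\Pi}|B|\log(k/|B|)$, and let $\Ent(A)$ refer to the partition into points. Given real numbers $u_{ij}=u_{ji}$, let $\Pi_s$ be the partition into components of the graph $\{u_{ij}\le s\}$. Define
$$\Psi(u)=\int_\RR\bigl(\Ent(\Pi_s)-\Ent(A)\,{\bf 1}_{s<0}\bigr)\,ds .$$
This function is increasing, and $\Psi(u+a)=\Psi(u)+a\,\Ent(A)$. So it is $k\log k$-Lipschitz for the maximum norm. All constants in this section are absolute.

\begin{proposition}\label{prop:entropy}
Let $Y_i$, $i\in A$, be holomorphic maps from $\{|\zeta|<2\}$ to a Hermitian space. Suppose that $u_{ij}=\log|Y_i-Y_j|$ satisfies $|u_{ij}|\le T$, where $T\ge2$. If $r\in[\frac12,1]$ and $\theta$ are uniformly distributed, then
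$$\Psi(u(0))\le \EE\,\Psi(u(re^{i\theta}))+Ck^CT^{59/60}.$$
\end{proposition}

\subsection{A convex function}

Let $V\subset\CC^A$ be spanned by the differences $e_i-e_j$. The Hermitian norms on $V$ form a symmetric space of non-positive curvature.

\begin{lemma}\label{lem:convex}
Some geodesically convex function of the norm $h$ differs from $\Psi(\log|e_i-e_j|_h)$ by at most $Ck^C$.
\end{lemma}

\begin{proof}
Let $X\in A$ be distributed according to the weights, and let $Z$ be an independent Gaussian vector of $V$, standard for $h$. In the definition of $\Psi$, replace $\Ent(\Pi_s)$ by $k$ times the mutual information between $X$ and $e^{-s}(e_X-e_1)+Z$. If $s$ is at distance $a$ from all the $\log|e_i-e_j|_h$, this changes the integrand by at most $Ck^Ce^{-a}$. So the new function $\tilde\Psi$ approximates $\Psi$ as stated.

Any geodesic lies in a family of norms $\sum e^{2a_l}|x_l|^2$. Increasing $a_l$ amounts to making one more independent noisy observation of the coordinate $x_l$. Mutual information is submodular in observations that are independent given $X$. Thus the off-diagonal entries of the Hessian of $\tilde\Psi(a)$ are non-positive. Its row sums vanish, since adding a constant to all the $a_l$ changes $\tilde\Psi$ linearly. Such a matrix is positive semidefinite.
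\end{proof}

\subsection{Harmonic metrics}

Let $h(\zeta)$ be a harmonic map from a disc to the Hermitian norms on a space of dimension at most $k$. Put $\varphi=h^{-1}\partial h$ and $\Gamma=[\varphi,\varphi^*]$. Harmonicity reads $\bar\partial\varphi=\Gamma/2$. For a holomorphic vector $g$, with $\hat g=g/|g|$, it follows that
\begin{equation}\label{eq:curv}
\partial\bar\partial\log|g|_h^2\ge\tfrac12\langle\Gamma\hat g,\hat g\rangle=\tfrac12(v_*^2-v^2).
\end{equation}
Here $v$ and $v_*$ are the lengths of the components of $\varphi\hat g$ and $\varphi^*\hat g$ orthogonal to $g$. If $g$ is constant, the left side equals $\frac12(v_*^2+v^2)$.

In an orthonormal basis, write $\varphi$ as a diagonal matrix $(\lambda_a)$ plus a strictly upper triangular matrix $U$. Let $b$ be the Hilbert--Schmidt norm of $U$. Then $|v-v_*|\le 2b$.

We use two standard inequalities for harmonic bundles \cite{Si1,Si2}. The first is $\Delta|\varphi|^2\ge c|\Gamma|^2$. The second is the Chern--Weil formula for the graph of a holomorphic endomorphism $s$ commuting with the Higgs field $\varphi$:
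\begin{equation}\label{eq:CW}
\Delta\log\det(1+s^*s)\ge c\,\bigl|(1+ss^*)^{-1/2}[\varphi^*,s](1+s^*s)^{-1/2}\bigr|^2 .
\end{equation}

\begin{lemma}\label{lem:normal}
If $|\varphi|\le T$ on the unit disc, then $\int_{|\zeta|<1/2}b^2\le Ck^CT^{2/3}\log T$.
\end{lemma}

\begin{proof}
All integrals are over $|\zeta|<1/2$. We have $\Gamma_{aa}=\sum_l(|U_{al}|^2-|U_{la}|^2)$. Partial sums give $b^2\le k^2\max|\Gamma_{aa}|$, so the first inequality yields $\int b^4\le Ck^4T^2$.

Put $t=T^{2/3}$. Apply (\ref{eq:CW}) to the bundle of endomorphisms, with $s=({\rm ad}\,\varphi)/t$. The square $Q$ on the right side satisfies $\int Q\le Ck^2\log T$. For unit matrices $X,X'$ we have
$$|\langle[\Gamma,X],X'\rangle|\le t\sqrt Q\,(1+|sX|)(1+|s^*X'|).$$
Consider a point where $b\le t$, and put $g=|\lambda_a-\lambda_l|$ for $a<l$. Elementary matrices give
$$|\Gamma_{al}|\le C\sqrt Q\,(t+g),\qquad |\Gamma_{aa}-\Gamma_{ll}|\le C\sqrt Q\,(t+g)^2/t .$$
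Since $\Gamma_{al}=U_{al}(\bar\lambda_l-\bar\lambda_a)+O(b^2)$, we get $|U_{al}|\le C(\sqrt Q+b^2/t)$ when $g>t$.

Group the indices into the classes generated by the relation $g\le t$. Within a class the $\Gamma_{aa}$ differ by at most $Ckt\sqrt Q$. Their sum only involves entries of $U$ joining two different classes. Therefore
$$b^2\le Ck^C(t\sqrt Q+Q+b^4/t^2).$$
This also holds where $b>t$. Integration proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}

We may take $T$ large. Put $\eta=T^{-1/54}$, and let $\tilde u_{ij}\ge u_{ij}$ be a radial mollification at scale $\eta$. It is $CT/\eta$-Lipschitz, and $\EE(\tilde u_{ij}-u_{ij})(re^{i\theta})\le CT\eta^2$. Fix $r$, and rescale it to $1$.

On the unit circle, give $V^*=\CC^A/\CC$ the norm $|g|^2=\sum_{i<j}|g_i-g_j|^2e^{-2\tilde u_{ij}}$. Extend this to a harmonic map $h$ on the disc \cite{Ha}. The boundary values have diameter at most $CkT$, so the interior gradient estimate gives $|\varphi|\le CkT/(1-|\zeta|)$. The distance from $h$ to a fixed norm is subharmonic. By the Poisson formula, $h(\zeta)$ is within $CkT\eta$ of $h(\zeta/|\zeta|)$ on the circle $|\zeta|=1-\eta^3$.

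Let $g=(\langle Y_i,e\rangle)_i$, where $e$ is a unit vector. Its norm on the unit circle is at most $k$. Since $\tilde u$ is Lipschitz, $\log|g|_h\le CkT\eta$ on $|\zeta|=1-\eta^3$. Inside this circle let $G(\zeta)$ be the average of $\log|g(\zeta)|^2_{h(\zeta+a)}$ over $|a|<\eta^4$. It is within $CkT\eta$ of $\log|g|^2_h$.

Rescale the disc of radius $2\eta^4$ about $\zeta$ to the unit disc. Lemma \ref{lem:normal} bounds the average of $b^2$ by $Ck^C\eta^{-8}T^{2/3}\log T$. The formula for the constant vector $g(\zeta)$ bounds the average of $v^2+v_*^2$ by $Ck\eta^{-8}T$. By (\ref{eq:curv}) and the Cauchy--Schwarz inequality,
$$\Delta G\ge-Ck^C\eta^{-8}T^{5/6}\log T .$$
The maximum principle gives $\log|g(0)|_{h(0)}\le Ck^CT^{59/60}$. As $e$ is arbitrary, the dual norm satisfies
$$u_{ij}(0)\le\log|e_i-e_j|_{h(0)}+Ck^CT^{59/60}.$$
On the unit circle we have $\log|e_i-e_j|_h\le\tilde u_{ij}$. A convex function of a harmonic map is subharmonic, so Lemma \ref{lem:convex} and the monotonicity of $\Psi$ finish the proof. \qed

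\section{Distances between the sheets of a plane curve}\label{sec:sheets}

\subsection{Notation}

By grouping the ladders, we may assume $\nu\le d$. Rungs survive small perturbations, so we may take $x,y$ and the ends of the ladders generic. Let $P\subset\CC$ consist of the critical values of $x$ and of the images of these ends. Above $\xi\notin P$ there are $n=\deg x$ \emph{sheets} $t_i(\xi)$. Put $y_i=y(t_i)$. Distances in the $t$-plane are measured with $|dx|$.

Fix a large integer $M$, take $d$ large in terms of $M$, and put $q=d^{1/M}$. We write $a\lesssim b$ for $a\le C(\log d)^Cb$ with $C=C(M)$. We shall show that the number of rungs is $\lesssim q^Cd$ with $C$ \emph{absolute}, which proves Theorem \ref{thm:plane}. We use the parameters
$$H=q^{C_0},\qquad \tau_0=Hq^{C_1},\qquad \tau_*=q\tau_0,\qquad K_*=q^{C_2}\ge\tau_*,\qquad J=qK_*\le d .$$
The absolute constants $C_0,C_1,C_2$ are chosen in Section \ref{sec:mass}. Finally, $\Lambda$ is a large absolute power of $d$. The symbol $\poly$ denotes a power of $d$ whose exponent does not depend on this last choice, so that $\poly\le\Lambda^{1/10}$.

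Choose non-empty conjugation-invariant sets $P_1\subset\dots\subset P_M=P$ such that $|P_1|\lesssim q$, and any disc missing $P_{g-1}$ contains $\lesssim q$ points of $P_g$. Symmetrised random subsets of densities $q^{g-M}$ have this property, since discs cut out only $O(d^3)$ subsets of $P$. Put $\rho_0=\infty$ and
$$\rho_g(\xi)^{-2}=\Lambda^4\Bigl(\rho_{g-1}(\xi)^{-2}+\sum_{c\in P_g}|\xi-c|^{-2}\Bigr).$$
The function $\rho_g$ is $\Lambda^{-2}$-Lipschitz. Let $m_g=gJ$ for $g<M$ and $m_M=d^{10}$. Let $w_0=1$, and $w_m=\rho_gw_{m-1}$ for $m_{g-1}<m\le m_g$. Define
\begin{equation}\label{eq:u}
u_{ij}=\frac12\log\sum_{m=0}^{m_M}w_m^2\,\bigl|y_i^{(m)}-y_j^{(m)}\bigr|^2 .
\end{equation}
Then $e^{u_{ij}}$ is a distance on the sheets, smooth outside $P$. The derivatives are included so that an ordinary node does not bring two sheets very close together.

Each non-zero $f=y_i^{(m)}-y_j^{(m)}$ is algebraic of degree $\poly$. So $\arg f$ has variation at most $\poly$ along any line or circle. As $|f'/f|=|\nabla\arg f|$, we get
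\begin{equation}\label{eq:V}
\int_{D}|f'/f|\le\poly\cdot r,\qquad \int_D|\nabla u_{ij}|\le\poly\cdot r
\end{equation}
on a disc $D$ of radius $r$. The same holds in a coordinate $\log(\xi-c)$.

A \emph{tube} is an annulus centred at some $c\in P$ with the following two properties. Each $\log|w_mf|$ is an affine function of $s=\log|\xi-c|$, up to an error $1/\Lambda$. Any two of these affine functions are parallel or differ by at least $\Lambda^{1/2}$.

There are $\poly$ disjoint tubes whose complement is covered by $\Lambda\cdot\poly$ discs $D(\xi,\dist(\xi,P)/10)$. To obtain them, start from the $O(d)$ long annuli in $\CC\setminus P$. Delete the values of $s$ within $\Lambda$ of an end, of a zero of some $f$, or of a change of dominant term in some $\rho_g^{-2}$. On what remains the functions are affine, with rational slopes of denominator at most $n^2$. Then delete the values within $\Lambda$ of a crossing of two of them.

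The \emph{core} of a tube is the part at $s$-distance at least $\Lambda$ from its ends. Cutting off the infinite tubes far inside their cores gives a compact domain $\Omega$ containing the abscissae of all rungs. From now on $\Delta u$ includes the measure $-\partial u/\partial{\bf n}$ on $\partial\Omega$. The symbol $\int\sum$ means the integral over $\Omega$ of a sum over sheets. Thus $\int\sum\Delta u=0$.

\begin{lemma}\label{lem:negative}
The mass of $\sum(\Delta u_{ij})^-$ in the interior of $\Omega$ is at most $1$. On $\partial\Omega$ we have $(\Delta u_{ij})^-\le\beta_i+\beta_j$, where $\int\sum\beta_i\lesssim Jd$.
\end{lemma}

\begin{proof}
Let $\pi_g$ be the proportion of the sum (\ref{eq:u}) due to the orders $m>m_{g-1}$. Then
\begin{equation}\label{eq:neg}
(\Delta u_{ij})^-\le d^{10}\sum_g\pi_g\,|\Delta\log\rho_g|,\qquad \pi_g\le\rho_g\sum_f|f'/f| .
\end{equation}
On a Whitney disc of $\CC\setminus P_g$, the mean of $\pi_g$ is at most $\poly/\Lambda^2$ by (\ref{eq:V}). The quantity $|\Delta\log\rho_g|\,\dist(\xi,P_g)^2$ is bounded, and decays geometrically along long annuli. The sum of its maxima over all Whitney discs is therefore at most $\poly$. This proves the first claim.

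Near $\infty$, the function $u_{ij}$ grows at most like $(d/n)\log|\xi|$. Near $c\in P$ it is bounded above, unless $i$ or $j$ ramifies there. In that case it grows at most like $-m_{M-1}\log|\xi-c|$.
\end{proof}

\begin{definition}
For $\tau\ge1$, the \emph{rank} $N_{ij}^\tau$ is the number of sheets $l$, including $i$, with $u_{il}\le u_{ij}+\tau$. We put
$$W_\tau(R)=\int\sum_{i\ne j}\frac{(\Delta u_{ij})^+}{\max(R,N_{ij}^\tau)} .$$
\end{definition}

This quantity decreases with $\tau$ and with $R$. Lemma \ref{lem:negative} gives
\begin{equation}\label{eq:top}
W_\tau(n)\lesssim Jd,\qquad W_\tau(1)\lesssim Jd^2 .
\end{equation}

\subsection{Tracks}

\begin{lemma}\label{lem:tracks}
There are $O(\log d)$ conjugation-invariant functions on $x^{-1}(\Omega)$, called \emph{tracks}, with the following properties.
\begin{enumerate}
\item At each point, $u_{ij}$ is within $C\tau_*\log d$ of the value of a track on sheet $i$ or on sheet $j$.
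\item The sum $\lambda$ of the absolute values of their Laplacians has mass $\lesssim W_{\tau_*}(1)$.
\item Their gradients satisfy (\ref{eq:V}).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(s)=1/(1+e^{-s})$ and $\chi_l=\chi((s-u_{il})/\tau_*)$. Put $Q_i(s)=1+\sum_{l\ne i}\chi_l$ and $a_l=\partial_s\chi_l$. For a smooth function $F$ let
$$T_i=\int\bigl(F(Q_i)-F(1){\bf 1}_{s<0}-F(n){\bf 1}_{s>0}\bigr)ds .$$
Integration by parts in $s$ gives
$$\Delta T_i=-\int\Bigl(F''(Q_i)\,\mathcal V+F'(Q_i)\sum a_l\Delta u_{il}\Bigr)ds,$$
where $\mathcal V=\sum a_l\sum a_l|\nabla u_{il}|^2-|\sum a_l\nabla u_{il}|^2\ge0$. Since $Q_i\ge\max(1,\chi_lN_{il}^{\tau_*}/e)$, we have $\int a_l/Q_i\,ds\lesssim1/N^{\tau_*}_{il}$. Take $F=\log$ and use $\int\sum\Delta T_i=0$. The total integrals of $\mathcal V/Q_i^2$ and of $\sum a_l|\Delta u_{il}|/Q_i$ are then $\lesssim W_{\tau_*}(1)$.

The tracks correspond to $F(Q)=\omega(Q/R)$. Here $\omega$ decreases smoothly from $1$ to $0$ on $[1,1.1]$, and $R$ runs over the powers of $1.1$ in $[1,n/1.1]$. This gives 2. The gradient of $T_i$ is a convex combination of the $\nabla u_{il}$, which gives 3.

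The open balls of radius $e^{u_{ij}}/2$ about $i$ and $j$ are disjoint. Say the first has $k$ elements and the second at least $k$. Then $Q_i\le k+0.01$ for $s\le u_{ij}-C\tau_*\log d$, and $Q_i\ge2k-0.01$ for $s\ge u_{ij}+C\tau_*\log d$. A value $R\in[1.05k,1.2k]$ gives 1.
\end{proof}

For each $h<M$, choose in the $t$-plane a maximal family of disjoint balls of radius $\Lambda\rho_h/10$ and of $\lambda$-mass at least $K_*$. For $g<M$, the \emph{$g$-marks} are the critical points of $x$ and the centres of these balls for all $h\ge g$. There are no $M$-marks. The total number $\mm$ of marks satisfies
\begin{equation}\label{eq:marks}
\mm\lesssim d+W_{\tau_*}(1)/K_* .
\end{equation}
A sheet is \emph{$g$-free} at $\xi$ if no $g$-mark lies within $\Lambda\rho_g/2$ of it.

\begin{lemma}\label{lem:local}
Let $i,j$ be $g$-free at $\xi$, and put $F=(w_m(\xi)(y_i-y_j)^{(m)})_{m\le m_{g-1}}$. Let $\lambda_0$ be the $\lambda$-mass of the two balls of radius $\Lambda\rho_g/100$ about these sheets. There is $a\lesssim K_*+\lambda_0$, smaller than $m_g-m_{g-1}$, such that:
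\begin{enumerate}
\item $\log|F|\ge u_{ij}(\xi)-a$ somewhere within $\rho_g$ of $\xi$;
\item for $k>a$, the order $m_{g-1}+k$ contributes a proportion at most $d^{-k}$ to (\ref{eq:u}).
\end{enumerate}
In particular, truncating (\ref{eq:u}) at $m_g$ changes $u_{ij}$ by $O(1)$, and the truncated function has gradient at most $C/\rho_g$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_g(\xi)$. On $D(\xi,2d^{50}\rho)$ the weights are constant up to bounded factors. By (\ref{eq:V}), each track is there the sum of a constant, a potential of mass at most $\lambda_0$, and a bounded function. By Cartan's lemma, the potentials are $\lesssim\lambda_0$ outside discs of total radius $\rho/100$.

Choose circles about $\xi$ with radii in $[\rho,2\rho]$ and $[d^{50}\rho,2d^{50}\rho]$, and a segment joining them, all avoiding these discs. On this connected set $u_{ij}$ stays near one of $O(\log d)$ constants. So its oscillation $a$ is $\lesssim K_*+\lambda_0$. We have $\lambda_0\le2K_*$ if $g<M$, and $\lambda_0\lesssim d^3$ in all cases. Hence $a$ is much smaller than $m_g-m_{g-1}$.

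Let $S(r)=\max_{D(\xi,r)}|F|$. On $D(\xi,2\rho)$, Cauchy's estimate bounds the weighted derivative of order $m_{g-1}+k$ by $Cd^{-9k}S(d^{20}\rho)$. Thus $S(d^{50}\rho)\le Ce^aS(d^{20}\rho)$. The three circles theorem then gives $S(d^{20}\rho)\le Ce^aS(\rho)$. Consequently the Taylor terms of order greater than $a+C$ are negligible on $D(\xi,\rho)$, and $S(\rho)\le Ce^{u_{ij}(\xi)}$. All claims follow after increasing $a$ by a constant.
\end{proof}

\subsection{Cells}

A \emph{disc of generation $g$} centred at $\xi$ is of one of two kinds.
\begin{itemize}
\item A \emph{round} disc is $D(\xi,r)$ with $r\le\min(\dist(\xi,P_g),\Lambda\rho_{g-1}(\xi))/H$.
\item A \emph{logarithmic} disc is a map $\zeta\mapsto c+(\xi-c)e^\zeta$ on $|\zeta|<\ell$, with $1\le\ell\le\Lambda$. The annulus $|{\rm Re}\,\zeta|<\ell+10\log\Lambda$ must miss $P_g$ and have outer radius at most $\rho_{g-1}(\xi)$. It must surround a non-empty part of $P_g$, whose barycentre is $c$.
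\end{itemize}
Functions on a logarithmic disc, and its subdiscs, are understood in the coordinate $\zeta$.

\begin{definition}
Let $A$ be a set of sheets at $\xi$. Let $g$ be the least index such that no sheet of $A$ lies within $\Lambda\rho_g$ of a $g$-mark. The \emph{cell} of $A$ is the largest disc of generation $g$ centred at $\xi$, logarithmic if possible, over which these sheets continue without meeting a $g$-mark.
\end{definition}

The cell contains $D(\xi,\Lambda\rho_g)$, and the sheets are $g$-free on its concentric fifth.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item On a part of a disc of generation $g$ where $i,j$ are $g$-free, $u_{ij}$ is within $O(1)$ of a subharmonic function.
\item Suppose that all $u_{ij}$, $i,j\in A$, are within $H$ of harmonic functions on a concentric subdisc of the fifth of the cell. Then on half of this subdisc $u_{ij}=\log|Y_i-Y_j|+O(1)$, for some holomorphic vectors $Y_i$.
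\item There is a measure $\gamma$ on the $t$-plane, of mass $\lesssim qH^2\mm$, with the following property. If $\xi$ is not in a core, then for some $i\in A$ its pull-back $\gamma_i$ dominates the normalised area on half of the cell.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply (\ref{eq:neg}) to the truncated function, and rescale the disc to radius $1$. The negative part of the Laplacian has density at most $\poly$ and mass at most $\poly/\Lambda^2$. Its potential is therefore bounded.

2. We replace the weights of order at most $m_g$ by moduli of holomorphic functions. On a logarithmic disc, they are constant multiples of powers of $|\xi-c|$ up to bounded factors. On a round disc of radius at most $\Lambda\rho_g$, they are constant up to bounded factors.

On a larger round disc, this remains true for the orders $m\le m_{g-1}$, while $\rho_g$ varies by a factor $1+O(1/H)$. By hypothesis and (\ref{eq:V}), the oscillation $a$ in the proof of Lemma \ref{lem:local} is $O(H)$. So only the orders up to $m_{g-1}+O(H)$ matter, and their weights can be frozen as well.

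3. Take a $g$-mark, a kind of disc, and one of the $O(\log d)$ dyadic sizes of cells of generation $g$. Centre a disc of four times this size at the image of the mark. Lift it along its radii, starting at the mark, in the one or two possible ways. Push forward $CH^2$ times its normalised area. The sum $\gamma'$ of these measures has mass $\lesssim H^2\mm$. It deals with all cells whose size or kind is limited by a mark.

Any other cell is the largest disc of its generation $g$. If $g>1$, one of its sheets lies within $\Lambda\rho_{g-1}$ of a $(g-1)$-mark. On all sheets within $3\Lambda\rho_{g-1}$ of such a mark, and on all sheets if $g=1$, we take the supremum of the densities required by these largest discs.

Each region involved contains $\lesssim q$ points of $P_g$. The round discs thus contribute $\lesssim qH^2$. The logarithmic discs with $\ell<\Lambda$ contribute $\lesssim q$. Those with $\ell=\Lambda$, centred outside the cores, contribute at most $\poly/\Lambda$.
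\end{proof}

By Lemma \ref{lem:local}, the functions $u_{ij}$ are within $O(1)$ of $\Lambda^C$-Lipschitz functions on the fifth of a cell rescaled to radius $1$. We call such functions \emph{tame}. The Riesz representation gives the following form of Harnack's inequality. If $G\ge0$ is tame and superharmonic on the unit disc, then
\begin{equation}\label{eq:harnack}
\sup G\lesssim\eta^{-C}(1+\inf G)\quad\mbox{on }|\zeta|\le1-\eta .
\end{equation}

\begin{lemma}\label{lem:triple}
There is $L\lesssim1$ with the following property. Let $u_{ij},u_{il},u_{jl}$ be tame on the unit disc. Suppose that $u_{ij}$ is within $O(1)$ of a subharmonic function, and that $u_{il},u_{jl}$ are within $K\ge1$ of harmonic functions. If $u_{il}-u_{ij}=a\ge LK$ at a point of $|\zeta|\le\frac12$, then $u_{il}-u_{ij}\ge a/L$ at all such points.
\end{lemma}

\begin{proof}
Let $\phi_1,\phi_2$ be the harmonic functions, and put $\phi=\phi_1-\phi_2$. The triangle inequality gives $u_{ij}\le\max(\phi_1,\phi_2)+2K$. Where $|\phi|\ge4K$, it also gives $u_{ij}\ge\max(\phi_1,\phi_2)-2K$. At the given point $|\phi|\le3K$.

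We claim that $|\phi|\le4K$ on $|\zeta|\le0.9$. If not, move the given point to $0$ by a M\"obius map. Let $r\ge\Lambda^{-C}$ be the first radius at which $\max|\phi|=4K$. The holomorphic completion of $\phi$ is bounded by $\Lambda^C$ on a larger disc of fixed radius. By the Borel--Carath\'eodory and three circles theorems, $|\phi|\lesssim K$ up to the radius $r(1+1/\log d)$.

On this disc $u_{ij}-\phi_1\lesssim K$, and $u_{ij}-\phi_1\ge-2K$ at a point of modulus $r$. By (\ref{eq:harnack}) we get $a\lesssim K$, which is false for $L$ large. The claim follows. We conclude by applying (\ref{eq:harnack}) to $\phi_1-u_{ij}+CK$.
\end{proof}

\section{An upper bound for the weighted count}\label{sec:mass}

\begin{proposition}\label{prop:step}
Let $\tau_0\le\tau\le\tau_*$ and $1\le R\le n$. For some $\tau'\lesssim\tau$ we have
$$W_{\tau'}(R/q)\lesssim q^{1/M}W_\tau(R)+q^{C_3}(Jd+\mm),$$
where the absolute constant $C_3$ does not depend on $C_2$.
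\end{proposition}

Starting from (\ref{eq:top}) and applying this $M$ times, we get $W_{\tau_*}(1)\lesssim q^{C_3+1}(Jd+\mm)$. We choose $C_2\ge C_3+2$. Then (\ref{eq:marks}) gives
\begin{equation}\label{eq:final}
W_{\tau_*}(1)+\mm\lesssim q^Cd .
\end{equation}
The rest of this section proves Proposition \ref{prop:step}.

\subsection{Brownian motion}

Let $\xi_t$ be stationary Brownian motion in $\Omega$, with generator $\Delta$ and reflection at the boundary. We label the sheets at random and carry the labels along the path. For a measure $\mu$, we write $\int\mu\,dt$ for the associated additive functional, which includes local time on $\partial\Omega$. Thus $u(\xi_t)-\int_0^t\Delta u\,dt$ is a martingale.

The \emph{rate} of a quantity is its expected growth per unit time in the long run, multiplied by the area of $\Omega$. The rate of $\int\mu\,dt$ is the mass of $\mu$, and a bounded quantity has rate $0$.

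A \emph{pause} lasts from a visit to a core until the next exit from its tube. Pauses occur at a rate at most $\poly/\Lambda$. So any cost of size $\poly$ per pause is negligible.

Let $A$ be a set of sheets and $K\ge H$. The \emph{$K$-cell} of $A$ is the largest concentric subdisc of the tenth of its cell on which all $u_{ij}$, $i,j\in A$, are within $K$ of harmonic functions. A \emph{step} runs the path from the centre of the $K$-cell until it leaves a concentric disc. The relative radius of this disc is uniform in $[\eps_0/2,\eps_0]$, for a small absolute $\eps_0$.

\begin{lemma}\label{lem:steps}
Make successive steps up to a stopping time $T$, with no pause before $T$. The expected number of steps begun is
$$\lesssim1+\EE\int_0^T\Bigl(\frac1K\sum_{i,j\in A}|\Delta u_{ij}|+\sum_{i\in A}\gamma_i\Bigr)dt .$$
\end{lemma}

\begin{proof}
Run the path until it leaves the doubled $K$-cell. We claim that the integral grows by at least $c$ with probability $\gtrsim1$. If the $K$-cell is the whole tenth of the cell, this follows from Lemma \ref{lem:cells}(3).

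Otherwise some $u_{ij}$ is at distance exactly $K$ from the harmonic functions on the $K$-cell. Let $G$ be its Poisson integral minus $u_{ij}$. Then $-O(1)\le G\le2K$, and $G\ge K$ at some point. By tameness, the path reaches a point where $G\ge K-O(1)$ with probability at least $c/\log d$. From there, apply optional stopping to $G+\int\Delta u_{ij}\,dt$. With probability at least $1/4$, the integral $\int|\Delta u_{ij}|\,dt$ reaches $K/4$ before the path leaves the $K$-cell. This proves the claim.

Sort the steps into $\lesssim1$ classes by generation, kind and dyadic size, the size of a round disc being measured relative to $\rho_g$. In a given class, select the first step and wait until the path leaves its doubled $K$-cell. Then select the next step of the class, and so on. Each waiting period contains $O(1)$ steps of the class on average. These periods are disjoint, and at most one is cut short by $T$. The claim bounds their number.
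\end{proof}

\subsection{Ceilings}

Fix $R'$ with $\max(1,R/q)\le R'\le R/2$, and put $p=1/(4R')$. Independently, put each label in a set $S$ with probability $p$, or in a set $S_0$ with probability $1/(4R)$, or in neither. Rates are now averaged over this choice too. Outcomes with $S_0$ empty are discarded, and contribute zero to all rates.

For $i,j\in S$ and $l\in S_0$, define the \emph{ceiling}, the \emph{weights} and the \emph{depth} by
$$r_i=-\tau\log\sum_{l\in S_0}e^{-u_{il}/\tau},\qquad p_{il}=e^{(r_i-u_{il})/\tau},\qquad \delta_{ij}=r_i-u_{ij}.$$
When $\delta_{ij}$ is large, $r_i-r_j$ and $\log(p_{il}/p_{jl})$ are $O(e^{-\delta_{ij}})$. We have
$$\Delta r_i=\sum_lp_{il}\Delta u_{il}-V_i,\qquad V_i=\frac1\tau\sum_lp_{il}|\nabla u_{il}-\nabla r_i|^2 .$$
Put $\mu_i=V_i+\sum_lp_{il}\bigl(|\Delta u_{il}|+\tau\gamma_i+\tau\gamma_l\bigr)$.

Given $i\in S$, the mean of $p_{il}{\bf 1}_{l\in S_0}$ is at most $C/\max(R,N_{il}^\tau)$. Also $\sum_i1/N_{il}^\tau\lesssim1$, since $N^\tau_{il}$ counts all sheets that are at most as far from $l$ as $i$ is. As $r_i$ has rate $0$, we obtain
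\begin{equation}\label{eq:mu}
\mbox{rate of }\int\sum_{i\in S}\mu_i\,dt\ \lesssim\ p\,X,\qquad X=W_\tau(R)+\tau qH^2\mm .
\end{equation}

Outside pauses, divide time into \emph{epochs} for each $i\in S$. Let $p^0_l$ be the weights at the start of an epoch. The sheet $l$ is \emph{lost} from the first time that $p_{il}=0.9\,p^0_l$. The epoch ends when the lost sheets have $p^0$-weight at least $0.1$. During the epoch, each pair $\{i,l\}$ makes successive steps with $K=\tau$, until $l$ is lost.

We say that $i$ \emph{expires} at the end of each epoch. It also expires whenever the sheets $l$ that have completed a step since its last expiry have $p^0$-weight at least $0.1$.

\begin{lemma}\label{lem:expiry}
Expiries occur at a rate $\lesssim pX/\tau$. Moreover, after increasing $L\lesssim1$, the following holds. Suppose that there is no pause, and no expiry of $i$ or $j$, strictly between two instants $t$ and $t'$. If $\delta_{ij}(t)\ge L\tau$, then $\delta_{ij}(t')\ge\delta_{ij}(t)/L$.
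\end{lemma}

\begin{proof}
We have $\sum_lp_{il}(|\Delta\log p_{il}|+|\nabla\log p_{il}|^2)\le C\mu_i/\tau$. Apply It\^o's formula to a smooth cut-off of $\log(p_{il}/p_l^0)$. The expected weight lost in an epoch is then at most $C\,\EE\int\mu_i\,dt/\tau$. This bounds the number of epochs. Lemma \ref{lem:steps}, summed with the weights $p^0_l\le p_{il}/0.9$, bounds the other expiries. The first claim now follows from (\ref{eq:mu}).

For the second claim, consider the sheets $l$ that are not lost for $i$, complete no step strictly between $t$ and $t'$, and have $p_l^0\ge1/(100n)$. Their weight at time $t$ is at least $0.7$. The same holds for $j$, whose weights at time $t$ are nearly those of $i$. So some $l$ has these properties for both $i$ and $j$. For it, $u_{il}=r_i+O(\tau\log d)$ at both instants.

Between the two instants the path stays near the centres of a $\tau$-cell of $\{i,l\}$ and of a $\tau$-cell of $\{j,l\}$. A fixed fraction of one of them lifts to the other. This is clear if both are nearly round. A logarithmic disc of generation $g$ and radius at least $1$ is contained in such a $\tau$-cell of earlier generation. It contains those of later generation, and the round ones of generation $g$. Two logarithmic discs of generation $g$ use the same $c$.

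On this common disc $i$ and $j$ are $g$-free for the later of the two generations. Lemmas \ref{lem:cells}(1) and \ref{lem:triple} apply.
\end{proof}

\subsection{Colourings}

We may assume $L\ge\log^2d$. Put $\theta_k=\tau L^{2M^2+4+3k}$ and $\Theta=L\theta_{M^2}\lesssim\tau$.

\begin{lemma}\label{lem:colour}
There is a colouring of $S$, depending only on the past of the path, such that:
\begin{enumerate}
\item[(A)] if $\delta_{ij}\ge2\Theta$, then $i$ and $j$ have the same colour;
\item[(B)] if $i$ and $j$ have the same colour, then $\delta_{ij}\ge2\tau$.
\end{enumerate}
It changes only at expiries and at the ends of pauses. On average, $\lesssim q^{1/M}$ sheets are recoloured per expiry.
\end{lemma}

\begin{proof}
Put $B=q^{1/M}$, so that $B^{M^2}=d$. Each sheet has a \emph{level} between $0$ and $M^2$. Initially, and after each pause, all sheets are put at level $0$ and coloured. An expiring sheet goes to level $M^2$. We then take the least $k$ such that the levels above $k$ contain at least $B^{M^2-k-1}$ sheets. We move all these sheets down to level $k$, and recolour the whole of level $k$.

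By minimality, the number recoloured is at most $B$ times the number moved down. An expiry raises the sum of the levels by at most $M^2$. This gives the stated cost.

To colour level $k$, join two sheets when $\delta_{ij}\ge\theta_k$ or $\delta_{ji}\ge\theta_k$, and take the components within this level. If a component is joined to sheets of lower level, it takes the colour of one of them. Otherwise it takes a colour never used before.

Consider two sheets whose higher level is $k$. Neither has expired since level $k$ was last coloured. So Lemma \ref{lem:expiry} compares their depth then and now, in both directions. We show by induction on $k$ that depth at least $L\theta_k$ forces equal colours, and that equal colours force depth at least $\theta_0L^{-2k-2}$.

For the first assertion, the two sheets were joined when level $k$ was coloured. All lower sheets joined to one component had mutual depth at least $\theta_k-C\log d\ge L\theta_{k-1}$. By induction they had the same colour. For the second assertion, the two sheets were then linked by joined pairs and by at most one pair of lower sheets of equal colour. So their depth was at least $\theta_0L^{-2k}-C\log d$.

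During a pause, the difference of two functions $u$ either changes by $o(1)$ or stays larger than $\Lambda^{1/3}$ in absolute value. Hence (A) and (B) persist.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

For a colour class $A$, let $\Psi_A$ be the function $\Psi$ of its distances, with unit weights. Consider the bounded process
$$\Phi=\sum_A\Bigl(\log|A|\sum_{i\in A}r_i-\Psi_A\Bigr).$$
Put $\tau'=3\Theta$. A pair $i,j\in S$ is \emph{isolated} if $u_{il}>u_{ij}+\tau'$ for every other $l\in S\cup S_0$. By (A), such a pair has a single colour. Let $I$ be the rate of $\int\sum(\Delta u_{ij})^+dt$, summed over the isolated pairs. A pair with $N_{ij}^{\tau'}\le R'$ is isolated, with $S_0$ non-empty, with probability at least $cp^2$. Thus
\begin{equation}\label{eq:I}
I\ge cp^2\int\sum(\Delta u_{ij})^+\,{\bf 1}_{N_{ij}^{\tau'}\le R'} .
\end{equation}
We bound $I$ by writing that $\Phi$ has rate $0$. The drift of the ceilings contributes $\lesssim pX$, by (\ref{eq:mu}). There are four other contributions.

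\medskip\noindent\emph{Large classes.}
Suppose that a class has more than $q^2$ elements. By (B), at all points within $c\rho_M$ of $\xi_t$, some ball about a sheet contains $q^2$ elements of $S$ and none of $S_0$. At a given point this has probability at most $ne^{-cq}$. Outside pauses, the path moves by $c\rho_M$ at a rate at most $\Lambda^{C(M)}$. Each such move involves at most $\poly$ expiries and steps, and each of these costs at most $\poly$ in the estimates below. So large classes are negligible. During pauses they are negligible for the same reason. We assume $|A|\le q^2$ from now on.

\medskip\noindent\emph{Jumps.}
Let $n_i(\theta)$ count the sheets $j$ of the colour of $i$ with $\delta_{ij}\ge\theta$, including $i$. By (B), the term of $A$ in $\Phi$ equals
$$\sum_{i\in A}\int_0^\infty\log n_i(\theta)\,d\theta+O(|A|^3).$$
By (A), the part $\theta\ge2\Theta$ does not depend on the colouring. Recolouring one sheet $j$ changes $\sum_i\log n_i(\theta)$ by at most $\log n+C\sum1/n_i(\theta)$. The last sum is over the sheets $i$ with $\delta_{ij}\ge\theta$ in its old and new classes. In each class, those with $\delta_{ij}\ge\theta+3$ have mutual depth at least $\theta$, and so contribute $O(1)$. The others contribute $O(q^2)$ after integration in $\theta$.

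For $C_1\ge6$, each recoloured sheet therefore costs $\lesssim\tau$. By Lemmas \ref{lem:expiry} and \ref{lem:colour}, the jumps contribute $\lesssim q^{1/M}pX$.

\medskip\noindent\emph{Entropy outside pauses.}
While $A$ remains a colour class, let it make steps with $K=H$. Put $k=|A|$. Call a subset of $A$ \emph{tight} if, at the start of a step, its diameter is at most $e^{-L^2H}$ times its distance to the rest of $A$. The tight sets form a tree, whose root is $A$ and whose leaves are the points. By Lemma \ref{lem:triple}, they stay separated on half of the $H$-cell. A pair that is isolated at some time during the step is tight, by the same lemma.

For each tight set $A'$ with at least two elements, choose a representative in each child, weighted by the size of the child. Let $\Psi'_{A'}$ be the function $\Psi$ of these representatives. The chain rule for entropy gives
$$\Psi_A=\sum_{A'}\Psi'_{A'}+O(k^3).$$
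No tight set lies strictly between $A'$ and its children. So at the centre, the $u_{ij}$ between representatives differ by $\lesssim kH$. By Lemma \ref{lem:triple} this remains true on half of the $H$-cell. They are therefore within $\lesssim kH$ of a common harmonic function. After subtracting it, Lemma \ref{lem:cells}(2) allows us to apply Proposition \ref{prop:entropy} to $\Psi'_{A'}$. For a tight pair we use instead the exact formula $\Psi'=(2\log2)\,u_{ij}$.

The expected increase of $\Psi_A$ during a step is thus at least the expectation of $(2\log 2)\int\sum\Delta u_{ij}\,dt$ over the tight pairs, up to an error $\lesssim q^CH^{59/60}$. A step interrupted by a recolouring costs $\lesssim q^CH$ more. We choose $C_1\ge C$, so that this is no more than the cost of the jump. By Lemma \ref{lem:steps}, the remaining errors are $\lesssim$ the rate of
$$\int\sum_A\Bigl(q^CH^{-1/60}\sum_{i,j\in A}|\Delta u_{ij}|+q^CH\sum_{i\in A}\gamma_i\Bigr)dt .$$

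By (B), the probability that two sheets $i,j$ are in $S$ and have the same colour is at most $Cp^2\exp(-N_{ij}^\tau/4R)$. This is at most $Cpq/\max(R,N^\tau_{ij})$. We choose $C_0$ so that $q^{C+1}\le H^{1/60}$. The errors are then $\lesssim pX$. The negative parts of the $\Delta u_{ij}$ are negligible here, by Lemma \ref{lem:negative}.

\medskip\noindent\emph{Entropy during pauses.}
During a pause, $\Psi_A$ is a fixed positive combination of the $u_{ij}$, up to an error $\poly$. The coefficients have sum $k\log k$, and an isolated pair has coefficient $2\log2$. The only loss comes from $(\Delta u_{ij})^-$. By Lemma \ref{lem:negative}, its rate is $\lesssim pq^CJd$.

\medskip
Altogether $I\lesssim p\,(q^{1/M}X+q^CJd)$. Combine this with (\ref{eq:I}), divide by $p$, and sum over dyadic values of $R'$. The pairs of rank greater than $R/4$ contribute at most $4W_\tau(R)$ to $W_{\tau'}(R/q)$. This proves the proposition. \qed

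\section{Counting the rungs}\label{sec:rungs}

\subsection{Windows}

A ladder gives two real sheets $i,j$ over an interval, and its rungs are zeros of $y_i-y_j$. At a point of this interval, take the tenth of the cell of $\{i,j\}$. Shrink it until both lifts have $\lambda$-mass at most $K_*$, but not below the Euclidean radius $\Lambda\rho_g/20$. We call the result a \emph{window}. Its mass can exceed $2K_*$ only if $g=M$.

A window is \emph{long} if it is logarithmic of radius $\Lambda/10$. The point $c$ of a logarithmic window is real, since $P_g$ is invariant under conjugation. The \emph{central interval} of a window is the real part of its concentric hundredth.

\begin{lemma}\label{lem:windows}
The ladders can be covered by $\lesssim q^Cd$ intervals of two types. The first are central intervals of windows, whose masses have sum $\lesssim q^Cd$. The second are unions of central intervals of long windows about one point $c$, whose lifts together have mass $O(K_*)$.
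\end{lemma}

\begin{proof}
On each ladder, cover the points whose window is not long by central intervals, with multiplicity at most two. Only $O(\nu)$ of these contain an end of the ladder. Their generation is less than $M$, since the ends lie over $P$.

By the reflection principle, the lift of a cell meets the real $t$-axis in at most two arcs. So the lifts of the other windows have bounded overlap, for each generation, kind and dyadic size. With (\ref{eq:final}), this bounds the sum of the masses. It also bounds the number of windows limited by their mass. Those limited by a mark have $\gamma'$-mass at least $c$, so they are bounded in the same way. The rest come from largest discs of their generation. As in Lemma \ref{lem:cells}(3), there are $\lesssim qH\mm$ of them.

What remains consists of $\lesssim q^Cd$ intervals along which all windows are long. The generation is constant along each, since otherwise a window of the earlier generation would contain a mark. We cut them according to their $\lambda$-mass.
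\end{proof}

\subsection{Zeros in a window}

Theorem \ref{thm:plane} now follows from the next lemma.

\begin{lemma}
On an interval of Lemma \ref{lem:windows}, of mass $\lambda_0$, the function $y_i-y_j$ has $\lesssim K=qJ+\lambda_0$ zeros.
\end{lemma}

\begin{proof}
Let $g$ be the generation, and let $\zeta=s+{\rm i}\theta$ be the coordinate of the window.

\medskip\noindent\emph{A scalar function.}
Freeze the weights of order at most $m_{g-1}$ at a point of the interval. For $c_m\in[0,1]$ put
$$E=\prod_{m=1}^{m_{g-1}}\Bigl(1+c_m\frac{w_m}{w_{m-1}}\frac{d}{d\xi}\Bigr),\qquad G=E(y_i-y_j).$$
By Rolle's theorem, it suffices to count the real zeros of $G$. We have $\log|G|-u_{ij}\lesssim J$.

The value of $G$ is multilinear in the $c_m$, and its coefficients include the components of the vector $F$ of Lemma \ref{lem:local}. A multilinear polynomial in $k$ variables, with a coefficient of modulus $1$, has modulus at least $(\eta/4)^k$ outside a subset of $[0,1]^k$ of measure $Ck\eta$. This follows by induction on $k$. Hence we can choose $E$ so that $u_{ij}-\log|G|\lesssim K$ somewhere within $\rho_g$ of each of $\Lambda^C$ prescribed points, for each pair of sheets used below. We prescribe a $\rho_g$-net of the discs that occur in the proof.

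Suppose that $u_{ij}$ is within $\lesssim K$ of a harmonic function ${\rm Re}\,f$ on such a disc. Jensen's formula and Cartan's lemma then give three facts on half of the disc:
\begin{itemize}
\item $G$ has $\lesssim K$ zeros;
\item $\arg(Ge^{-f})$ varies by $\lesssim K$ along a segment;
\item $u_{ij}-\log|G|\lesssim K$ outside discs of total relative radius $\Lambda^{-3}$.
\end{itemize}
Discs smaller than $\rho_g$ can be enlarged, since $u_{ij}$ is almost constant at that scale.

\medskip\noindent\emph{Models.}
Call a sheet \emph{thin} if the window is logarithmic of radius $\ell$, and the sheet has period $2\pi{\rm i}p$ in $\zeta$ with $p\le\ell/q$. On a long window both sheets are thin.

The lift of a sheet that is not thin has multiplicity $O(q)$. Each of its tracks is then a harmonic function, even in $\theta$, plus a potential of mass $O(K)$. On a thin sheet, each track is its mean $\psi(s)$ over a period, plus a potential and an exponentially small term. The derivative $\psi'$ is constant up to $O(K_*/p)$.

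We call these harmonic functions and these means the \emph{models}. There are $\lesssim1$ of them. By Lemma \ref{lem:tracks}, Cartan's lemma and tameness, $u_{ij}$ is everywhere within some $K_1\lesssim K$ of a model.

We shall subdivide as follows. Let $\eta\ge\Lambda^{-C}$, and take $\lesssim1$ holomorphic functions $f$ on a unit disc, with $|f'|\le\Lambda^C$. The central interval can be cut into $\lesssim1$ pieces with the following property. On the disc ten times larger than a piece, each $f$ either satisfies $|f|\le2\eta$, or satisfies $|f|\ge\eta$ and is constant up to $10\%$. Indeed, unless $|f|\le\eta$ on the half disc, $f$ has $\lesssim1$ zeros $z$ there, and $|f'/f|\lesssim1+\sum|\zeta-z|^{-1}$.

\medskip\noindent\emph{First case: all models are harmonic.}
Subdivide using the holomorphic completions of their differences, which are real on the real axis, with $\eta=10K_1$. On each disc, two models either differ by at most $20K_1$ throughout, or by at least $5K_1$ throughout. By continuity, $u_{ij}$ is within $\lesssim K$ of a single model. So $G$ has $\lesssim K$ zeros.

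\medskip\noindent\emph{Second case: some sheet is thin.}
Let $i$ be thin with period $2\pi{\rm i}p$, the smaller period if both sheets are thin. Attach to each model its holomorphic derivative, or the constant approximating $\psi'$. Subdivide using the differences of these derivatives, with $\eta=K_1/p$. On each piece, group the models into the classes generated by the relation $|f|\le2\eta$.

The difference of two models from different classes is monotone along the piece. Remove intervals of length $L'p$ around its zero and around the ends of the piece, where $L'\lesssim1$ is large. At this scale the functions $\psi$ are affine up to $\lesssim K$. So the first case applies to the removed intervals.

Cut the rest dyadically towards the removed intervals. For a union of long windows, omit this cutting and use strips in place of discs. On each resulting disc, models from different classes differ by at least $cL'K_1$. This remains so if one of them is shifted by $2\pi{\rm i}p$ or less. Thus $u_{ij}$ stays near a single class. If this class contains no $\psi$, we are again in the first case.

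Otherwise all derivatives in the class are within $\lesssim K/p$ of a real constant $a$. Then $u_{ij}-as$ oscillates by $\lesssim K$ on discs of radius $10p$. Apply the argument principle to $G$ on the rectangle $|\theta|\le\pi p$ over the piece. The two vertical sides together contribute $\lesssim K$.

For the horizontal sides, let $j^\pm$ be the sheets obtained by continuing $j$ to $\zeta\pm{\rm i}\pi p$. By periodicity,
$$G(\zeta+{\rm i}\pi p)-G(\zeta-{\rm i}\pi p)=E(y_{j^-}-y_{j^+})=:2{\rm i}\,\tilde G(\zeta).$$
For real $s$ we have $\tilde G(s)={\rm Im}\,G(s+{\rm i}\pi p)$. If $j^+=j^-$, the horizontal sides cancel. If not, each contributes at most $\pi$ times one plus the number of real zeros of $\tilde G$. Three situations can occur.
\begin{itemize}
\item The sheet $j$ is thin. Then $\tilde G$ is periodic. We repeat the second case for the pair $j^\pm$ and its period, and now the horizontal sides cancel. So $\tilde G$ has $\lesssim K$ real zeros.
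\item The sheet $j$ is not thin, and $u_{j^+j^-}$ stays near shifted models from the class of $u_{ij}$. The shift changes these harmonic models by $\lesssim K$. So the first case applies to $\tilde G$.
\item The sheet $j$ is not thin, and $u_{j^+j^-}$ stays near another class. By the triangle inequality, this class lies below that of $u_{ij}$. Move the rectangle slightly up or down, so that its lower side avoids the exceptional discs. For $L'$ large, the ratio of the values of $G$ on the two horizontal sides is then close to $1$. Together they contribute $O(1)$.
\end{itemize}
In all situations the rectangle contains $\lesssim K$ zeros of $G$.
\end{proof}

\section{Conclusion}

For the knots $C(m)$ and $C(m,n)$, the trigonal parametrisations of \cite{KP,BKP1} are optimal among all polynomial parametrisations, up to a factor $N^{o(1)}$. By Theorem \ref{thm:kauffman}, the same lower bound holds for any family of knots in which $\sigma_k$ is proportional to $N$ for a fixed $k$.

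Two questions are left open. The proof does not determine the factor $N^{o(1)}$. It also gives nothing for two-bridge knots whose Kauffman polynomial has small span in low $z$-degree. It would be interesting to decide whether $\deg K\ge N^{1-o(1)}$ holds for every two-bridge knot, or even for every alternating knot.

\end{document}
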